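# The Askey–Wilson function is a ratio of Cauchy determinants for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Diejen and Kirillov expressed the ${}_8\phi_7$ Askey–Wilson function as a ratio of two finite Cauchy-type determinants, and factorized the denominator, for a discrete family of parameters. We remove the restriction on the parameters. Both formulas hold for all nonzero complex $a,b,c,d$ and $0<|q|<1$, with Fredholm determinants and explicit weights. We determine exactly when the determinants are finite. In every other case the Askey–Wilson function satisfies no algebraic differential equation, for any value of the spectral parameter, so it is not elementary. We also find all cases in which it is a quotient of infinite $q$-products.

## 1. Introduction

### 1.1. Setting

Let $0<|q|<1$ and fix $p$ with $p^2=q$. The notations $(x;q)_n$ and ${}_8W_7$ are those of [GR]. Let $a,b,c,d\in\mathbb C^*$, choose $\hat a$ with $\hat a^2=abcd/q$, and put
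$$\hat b=ab/\hat a,\qquad \hat c=ac/\hat a,\qquad \hat d=ad/\hat a .$$
In products, $e$ runs over $a,b,c,d$ and $\hat e$ runs over $\hat a,\hat b,\hat c,\hat d$. Note that $\prod\hat e=qa^2$. We use $(a,b,c,\hat a)\in(\mathbb C^*)^4$ as free coordinates. Define
$$\kappa(z)=\frac{\prod_e(1-ez)}{\hat a(1-z^2)(1-qz^2)},\qquad V(z)=\hat a+\hat a^{-1}-\kappa(z)-\kappa(1/z),$$
$$U(z)=\kappa(z)\,\kappa\!\left(\frac1{qz}\right)=\frac{\prod_e(1-ez)(1-qz/e)}{(1-z^2)(1-qz^2)^2(1-q^2z^2)} .$$
Let
$$Y=\{\pm p^{\,j}: j\ge1\},\qquad \Omega=\mathbb C\setminus\{1/y: y\in Y\}.$$
For $y=\pm p^{\,j}$ write $j(y)=j$, so that $y^2=q^{j(y)}$.

The *Askey–Wilson function* is $\psi=w^x\,\Phi(q^x,w)$. Here, for $w\in\Omega$, $\Phi(z,w)$ is the unique power series in $z$ with constant term $1$ that solves
$$w^2U(z)\Phi(qz,w)+wV(z)\Phi(z,w)+\Phi(z/q,w)=(1+w^2)\Phi(z,w). \tag{1}$$
It continues holomorphically to $\Omega\times\Omega$. For $|\hat aw|<1$ it is given by the Ismail–Rahman series (see §3):
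$$\Phi(z,w)=\frac{(\hat aw;q)_\infty\prod_e(qezw/\hat a;q)_\infty}{(qw^2,\,q^2z^2w/\hat a;q)_\infty}\;{}_8W_7\!\left(\frac{qz^2w}{\hat a};\frac{qz}a,\frac{qz}b,\frac{qz}c,\frac{qz}d,\frac{qw}{\hat a};q,\hat aw\right). \tag{2}$$
Thus $\psi$ is the function studied in [DK2], with $w=\hat z$.

### 1.2. Previous results

Elementary eigenfunctions of the Askey–Wilson operator at discrete parameter values have been constructed in several ways:

- by Darboux transformations and shift operators (Spiridonov–Zhedanov [SZ], Haine–Iliev [HI], Ruijsenaars [R]);
- as Baker–Akhiezer functions (Chalykh [C], Stokman [S], and recently Bishler [B]).

A determinant formula for a one-parameter discrete subfamily was given in [DK1].

The strongest determinant formula known to me is that of van Diejen and Kirillov [DK2, Theorems 3.1–3.3]. They take $0<q<1$ and
$$(a,b,c,d)=(q^{1+a_-},\,-q^{1+a_+},\,q^{1/2+b_-},\,-q^{1/2+b_+}),\qquad a_\pm,b_\pm\in\mathbb Z_{\ge0}. \tag{3}$$
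They prove that $\Phi=\det(1+\mathbf{ABC})/\det(1+\mathbf{BC})$ with finite matrices, and they factorize the denominator. Their Remark 3.2 extends this to the images of (3) under $D_4$ symmetry and duality. Their weights are products over finite index sets determined by the integers $a_\pm,b_\pm$, and are not defined for other parameters. They do not prove a converse.

### 1.3. New results

For $y\in Y$ and $j=j(y)$, define
$$\boxed{\ \nu_y=\frac{(-1)^j\,q^{j(j+3)/2}}{2a^j}\;\frac{(\hat a/y,\ \hat b/y,\ \hat c/y,\ \hat d/y;q)_j}{(q;q)_j\,(q;q)_{j-1}}\ } \tag{4}$$
Define matrices indexed by $Y$:
$$\mathbf A(w)=\operatorname{diag}\left(\frac{1-w/y}{1-wy}\right),\qquad \mathbf B(z)=\operatorname{diag}\big(\nu_yz^{j(y)}\big),\qquad \mathbf C=\left(\frac1{1-yy'}\right).$$
For a diagonal matrix $\mathbf D$ with $\sum_y|D_y|<\infty$, put
$$\det(1+\mathbf{DC})=\sum_{\substack{J\subset Y\\ J\text{ finite}}}\ \prod_{y\in J}\frac{D_y}{1-y^2}\prod_{\substack{\{y,y'\}\subset J\\ y\ne y'}}\left(\frac{y-y'}{1-yy'}\right)^2 . \tag{5}$$
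By Cauchy's determinant formula, this is the sum of the principal minors of $\mathbf{DC}$. It converges absolutely and is a Fredholm determinant (§4). Finally, let
$$\tau(z)=\prod_{n\ge1}\left[\frac{\prod_e(1-q^nez)(1-q^{n+1}z/e)}{1-q^{n+1}z^2}\right]^n . \tag{6}$$

**Theorem 1 (all parameters).** Let $0<|q|<1$, $a,b,c,d\in\mathbb C^*$ and $w\in\Omega$.

(a) For $|z|<|q|^{-1}$ we have $\det(1+\mathbf B(z)\mathbf C)=\tau(z)$.

(b) For $|z|<|q|^{-1/2}$ we have $\det(1+\mathbf A(w)\mathbf B(z)\mathbf C)=\tau(z)\Phi(z,w)$. Hence, where $\tau(z)\neq0$,
$$\Phi(z,w)=\frac{\det(1+\mathbf A(w)\mathbf B(z)\mathbf C)}{\det(1+\mathbf B(z)\mathbf C)} . \tag{7}$$

(c) For $m\ge0$, the series $h_m(z,w)=\sum_{y}\frac{1-w/y}{1-wy}\,\nu_y\,y^mz^{j(y)}$ continues holomorphically to $z\in\Omega$. For all $z\in\Omega$,
$$\det\big(\delta_{mn}+h_{m+n}(z,w)\big)_{m,n\ge0}=\tau(z)\Phi(z,w).$$

A finite subset of $Y$ is the same as a pair of strict partitions. So (a) evaluates a sum over pairs of strict partitions, with four free parameters, as a product. At the parameters (3), Theorem 1 reduces to the formulas of [DK2] (Remark 5).

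**Theorem 2 (all elementary cases).** The following are equivalent.

1. Each of the classes $q^{\mathbb Z}$, $-q^{\mathbb Z}$, $pq^{\mathbb Z}$, $-pq^{\mathbb Z}$ contains exactly one of $a,b,c,d$.
2. Only finitely many $\nu_y$ are nonzero.
3. $\Phi$ is a rational function of $(z,w)$.
4. For at least one $w\in\Omega\setminus\{0\}$, the function $x\mapsto w^x\Phi(q^x,w)$ satisfies a nontrivial algebraic differential equation.
5. For at least one $w\in\Omega\setminus\{0\}$, the function $\Phi(\cdot,w)$ has only finitely many poles.

When these conditions hold, we can write $e=\sigma_ep^{1+m_e}$ and $\hat e=\hat\sigma_ep^{1+n_e}$ with signs $\sigma_e,\hat\sigma_e$ and integers $m_e,n_e$. Then
$$\{y:\nu_y\ne0\}=\bigcup_e\{\hat\sigma_ep^{\,j}:\ 0<j<|n_e|,\ j\not\equiv n_e \ (\mathrm{mod}\ 2)\}. \tag{8}$$
The determinants in (7) then have size $\sum_e\lfloor |n_e|/2\rfloor$, and
$$\tau(z)=\prod_e\ \prod_{\substack{|k|<|m_e|\\ k\equiv m_e\ (\mathrm{mod}\ 2)}}(1-\sigma_ep^{1+k}z)^{(|m_e|-|k|)/2}. \tag{9}$$

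Every elementary function in Liouville's sense satisfies an algebraic differential equation. Condition 1 is therefore necessary and sufficient for $\psi$ to be elementary.

Even the finite case of (7) goes beyond [DK2]. For $k\ge1$, consider the quadruple $(q,-q,q^{1/2+k},-q^{1/2-k})$. It satisfies condition 1 and is its own dual. It has exactly one nonpositive exponent and does not contain $\pm q^{1/2}$. It therefore lies outside both families of [DK2, Remark 3.2]. For $k=1$ the nonzero weights are $\nu_{\pm p}=\mp(1-q^2)/2$, and (7) gives
$$\Phi(z,w)=1+\frac{(1-q^2)\,zw\,(zw+p^{-1})}{(1-qz^2)(1-qw^2)} .$$

The last theorem allows a wider class of closed forms. Call a function of $z$ a *$q$-product* if it is a quotient of finite products of factors $(\gamma z;q)_\infty$.

**Theorem 3 (all product evaluations).** Let $w\in\Omega\setminus\{0\}$. Then $\Phi(\cdot,w)$ is a $q$-product if and only if condition 1 holds, or $w\in\{q^{-n}/\hat e,\ q^{-n-1}\hat e\}$ for some dual parameter $\hat e$ and some integer $n\ge0$.

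### 1.4. Method and credit

We recover $\Phi$ from its residues in $w$. This idea is familiar from Gasymov's work [G] on Schrödinger operators with potentials $\sum_{n\ge1}u_ne^{inx}$. The passage from residues to determinants is the usual rank-one computation of soliton theory; see [T]. The residues themselves are computed at the point $z=a/q$, where (2) collapses to a product.

Besides classical facts, we use two published results: the Ismail–Rahman solution (2), and a theorem of Adamczewski, Dreyfus and Hardouin [ADH]. The latter is needed only for condition 4. The theorems of [DK2] are not used in the proofs.

## 2. A determinant formula for any three-term equation

In this section $U=1+\sum_{n\ge1}U_nz^n$ and $V=\sum_{n\ge1}V_nz^n$ are arbitrary formal power series. Put $\Phi=\sum_{n\geq 0}\phi_n(w)z^n$ with $\phi_0=1$. Equation (1) is equivalent to
$$\phi_n(w)=-\frac{q^nw}{(1-q^n)(1-q^nw^2)}\sum_{k<n}\big(q^kwU_{n-k}+V_{n-k}\big)\phi_k(w),\qquad n\ge1. \tag{10}$$
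So for $w\in\Omega$, every power series solution of (1) is a constant multiple of $\Phi(\cdot,w)$.

By induction, for $n\ge1$ the function $\phi_n$ is rational, vanishes at $0$, and is regular at $\infty$. Its poles are at most simple and lie among the points $1/y$ with $j(y)\le n$. In this section we *define*
$$\nu_y=-y^2\lim_{w\to1/y}(1-wy)\,\phi_{j(y)}(w), \tag{11}$$
and we form $\mathbf B$ from these numbers. We read (5) as a formal power series in $z$. Only finitely many $J$ contribute to each coefficient.

**Proposition 4.** As formal power series in $z$,
$$\lim_{w\to1/y}(1-wy)\Phi(z,w)=-y^{-2}\nu_y\,z^{j(y)}\,\Phi(z,y), \tag{12}$$
$$\Phi=\frac{\det(1+\mathbf{ABC})}{\det(1+\mathbf{BC})},\qquad \det(1+\mathbf{BC})=\prod_{n\ge1}U(q^nz)^n . \tag{13}$$
The last product converges coefficientwise.

*Proof.* **Residues.** Let $R(z)$ be the left side of (12), and let $j=j(y)$. Then $R$ solves (1) at $w=1/y$. Also $R=z^jS(z)$ for a power series $S$ with $S(0)=-y^{-2}\nu_y$. Substitute this into (1), use $q^j=y^2$, and multiply by $y^2$. The result is
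$$y^2U(z)S(qz)+yV(z)S(z)+S(z/q)=(1+y^2)S(z).$$
This is (1) at $w=y\in\Omega$. Hence $S=S(0)\Phi(\cdot,y)$, which proves (12).

**Partial fractions.** A rational function with simple poles that vanishes at $0$ and is regular at $\infty$ is determined by its residues. Apply this to each $\phi_n$ with $n\geq1$. By (12),
$$\Phi(z,w)=1-w\sum_y\frac{g_y}{1-wy},\qquad g_y=\frac{B_y}{y}\,\Phi(z,y),\qquad B_y=\nu_yz^{j(y)}. \tag{14}$$

**Determinants.** Work modulo $z^{N+1}$, with $N$ arbitrary. Only the finitely many $y$ with $j(y)\le N$ then occur. Put $u_y=B_y/y$ and $v_y=1/(1-wy)$. Setting $w=y$ in (14) and multiplying by $B_y/y$ gives $(1+\mathbf{BC})g=u$.

The matrix $1+\mathbf{BC}$ is the identity modulo $z$, so it is invertible. By the rank-one determinant identity,
$$\Phi=1-w\,v^{T}(1+\mathbf{BC})^{-1}u=\frac{\det(1+\mathbf{BC}-w\,uv^T)}{\det(1+\mathbf{BC})} .$$
The $(y,y')$ entry of $\mathbf{BC}-w\,uv^T$ is
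$$B_y\left(\frac1{1-yy'}-\frac{w}{y(1-wy')}\right)=\frac{B_y\,(1-w/y)}{(1-yy')(1-wy')} .$$
This matrix is conjugate to $\mathbf{ABC}$ by $\operatorname{diag}(1-wy)$. This proves the first formula in (13).

**The denominator.** Write $\Delta(z)=\det(1+\mathbf B(z)\mathbf C)$, and let $w\to\infty$ coefficientwise. Since $\mathbf A(\infty)=\operatorname{diag}(q^{-j(y)})$, we have $\mathbf A(\infty)\mathbf B(z)=\mathbf B(z/q)$. Therefore
$$\Phi(z,\infty)=\Delta(z/q)/\Delta(z).$$
Dividing (1) by $w^2$ and taking the same limit gives $U(z)\Phi(qz,\infty)=\Phi(z,\infty)$. Hence
$$\Delta(qz)\Delta(z/q)=U(z)\Delta(z)^2,\qquad \Delta(0)=1.$$
This equation has only one power series solution, as one sees by taking logarithms and using $q^n+q^{-n}\neq2$ for $n\ge1$. The product $\prod_{n\ge1}U(q^nz)^n$ is a solution. ∎

**Remark 5.** The weights in (7) are unique. Suppose (7) holds with weights $\nu'_y$. By (5), the term of order $z^{j(y)}$ in $\lim_{w\to1/y}(1-wy)\Phi$ comes from $J=\{y\}$ alone. It equals $-y^{-2}\nu'_yz^{j(y)}$, so $\nu'_y$ is given by (11). In particular, at the parameters (3), our matrices restricted to $\{y:\nu_y\ne0\}$ are exactly those of [DK2].

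## 3. Analytic properties and two special values

From now on $U$ and $V$ are the Askey–Wilson coefficients of §1.1.

**Lemma 6.** The series $\Phi$ converges for $|z|<|p|$ and $w\in\Omega$, and (12) holds pointwise for $|z|<|p|$. The function $\Phi$ extends holomorphically to $\Omega\times\Omega$ and is holomorphic in $(a,b,c,\hat a)$. For each $w\in\Omega$ it is meromorphic in $z\in\mathbb C$.

*Proof.* The poles of $U$ and $V$ lie in $\{\pm p,\pm1,\pm p^{-1},\pm p^{-2}\}$. Fix $0<r<|p|$, and let $w\in\Omega$ and the parameters range over compact sets. Then $U_n,V_n=O(r^{-n})$ uniformly.

Put $\gamma_n=r^n\sup|\phi_n|$. By (10), $\gamma_n\le M|q|^n\sum_{k<n}\gamma_k$ for some constant $M$. Hence
$$\sum_{n\ge0}\gamma_n\le\prod_{n\ge1}(1+M|q|^n)<\infty .$$
This gives locally uniform convergence.

In particular, $\sum_n(1-wy)\phi_n(w)z^n$ converges uniformly for $w$ on a small circle around $1/y$. By the maximum principle it converges uniformly inside that circle. So (12) holds pointwise.

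Finally, write (1) as
$$\Phi(z,w)=\big(1+w^2-wV(qz)\big)\Phi(qz,w)-w^2U(qz)\Phi(q^2z,w).$$
The rational functions $U(qz)$ and $V(qz)$ are regular on $\Omega$, and $q\Omega\subset\Omega$. Iterating this formula gives the continuation. ∎

We now justify (2). We use the following result of Ismail and Rahman [IR, (1.13)], in the normalization of [DK2, §2]:

> For $0<q<1$, real parameters with $abcd>0$, and generic $z,w$ with $|\hat aw|<1$, the right side of (2) solves (1).

For $w\in\Omega$ with $|\hat aw|<1$, the right side of (2) is meromorphic in $z\in\mathbb C$ and regular at $z=0$. It equals $1$ there, by the $q$-binomial theorem. By uniqueness it is $\Phi$.

The Taylor coefficients in $z$ of both sides of (2) are holomorphic in $(q,a,b,c,\hat a,w)$ on the connected domain where $0<|q|<1$, $|\hat aw|<1$ and $(qw^2;q)_\infty\ne0$. By the identity theorem, (2) also holds for complex $q$ and complex parameters.

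**Lemma 7.** If $a\notin\pm p^{\mathbb Z}$, then for all $w\in\Omega$,
$$\Phi(a/q,w)=\frac{\prod_{\hat e}(\hat ew;q)_\infty}{(qw^2;q)_\infty},\qquad \Phi(1/a,w)=\frac{\prod_{\hat e}(qw/\hat e;q)_\infty}{(qw^2;q)_\infty}. \tag{15}$$

*Proof.* Take $w$ small and set $z=a/q$ in (2). No denominator vanishes, and the ${}_8W_7$ equals $1$ because $qz/a=1$. The factor $(a^2w/\hat a;q)_\infty$ cancels from the prefactor, which leaves the first formula. By Lemma 6 it extends to all $w\in\Omega$.

For the second formula, apply the substitution
$$(a,b,c,d;\hat a)\mapsto(q/a,q/b,q/c,q/d;\,q/\hat a).$$
It sends each $\hat e$ to $q/\hat e$, and it visibly fixes $U$. It remains to check that it fixes $V$, and hence $\Phi$.

The function $V$ has at most simple poles, satisfies $V(z)=V(1/z)$, and vanishes at $0$ and $\infty$. The symmetry removes the poles at $\pm1$. So $V$ is determined by its residues at $\pm1/p$. Up to factors depending only on $p$, these residues are $\hat a^{-1}\prod_e(1\mp e/p)$. They are invariant under the substitution because $abcd=q\hat a^2$. ∎

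## 4. Proof of Theorem 1

**Step 1: the weights (11) are given by (4).** Fix $y\in Y$ and let $j=j(y)$. Both expressions are Laurent polynomials in $(a,b,c,\hat a)$. It is therefore enough to compare them on the nonempty open set where
$$|a/q|<|p|,\qquad a\notin\pm p^{\mathbb Z},\qquad \prod_{\hat e}(\hat ey;q)_\infty\neq0.$$

The factor of $(qw^2;q)_\infty$ that vanishes at $w=1/y$ is $(1-wy)(1+wy)$. Setting $z=a/q$ in (12) and using (15) gives
$$\frac{\prod_{\hat e}(\hat e/y;q)_\infty}{2\,(q^{1-j};q)_{j-1}\,(q;q)_\infty}=-\nu_y\,a^jq^{-2j}\,\frac{\prod_{\hat e}(\hat ey;q)_\infty}{(q^{j+1};q)_\infty}.$$
Since $y=q^j/y$, we have $(\hat e/y;q)_\infty/(\hat ey;q)_\infty=(\hat e/y;q)_j$. Also
$$(q^{1-j};q)_{j-1}=(-1)^{j-1}q^{-j(j-1)/2}(q;q)_{j-1}.$$
Solving for $\nu_y$ gives (4).

**Step 2: the size of the weights.** Replacing $y$ by $qy$ replaces $j$ by $j+2$. By (4),
$$\nu_{qy}=\frac{q^{2j+5}}{a^2}\,\frac{\prod_{\hat e}\big(1-\hat e/(qy)\big)(1-\hat ey)}{(1-q^j)(1-q^{j+1})^2(1-q^{j+2})}\;\nu_y=q^2\,\hat U(y)\,\nu_y . \tag{16}$$
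Here $\hat U$ denotes $U$ with the dual parameters. The second equality uses $\prod\hat e=qa^2$ and $y^2=q^j$.

The set $Y$ is the union of four geometric progressions of ratio $q$, and $\hat U(y)=1+O(y)$. So (16) shows that $\nu_y/y^2$ is bounded, that is, $\nu_y=O(|q|^{j(y)})$. For fixed $w\in\Omega$, the entries $A_y$ of $\mathbf A(w)$ are $O(|p|^{-j(y)})$.

Thus $\sum|B_y|$ converges locally uniformly for $|z|<|q|^{-1}$. Likewise $\sum|A_yB_y|$ converges locally uniformly for $|z|<|p|^{-1}$.

**Step 3: parts (a) and (b).** The entries of $\mathbf C$ are bounded by $(1-|q|)^{-1}$. By Hadamard's inequality, the terms of (5) with $|J|=n$ have total absolute value at most
$$\frac{n^{n/2}}{n!}\left(\frac{\sum_y|D_y|}{1-|q|}\right)^n .$$
The two determinants are therefore holomorphic in the stated discs. Their Taylor series are the formal determinants of Proposition 4. The functions $\tau$ and $\tau\Phi$ are holomorphic in the same respective discs.

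By (13), it remains to check that $\prod_{n\ge1}U(q^nz)^n$ equals (6). The numerators agree. For the denominators, collecting exponents gives
$$\prod_{n\ge1}\big[(1-q^{2n}z^2)(1-q^{2n+1}z^2)^2(1-q^{2n+2}z^2)\big]^n=\prod_{n\ge1}(1-q^{n+1}z^2)^n .$$

**Step 4: part (c).** For summable $\mathbf D$, the matrix $\mathbf S=(D_y^{1/2}y^m)_{y\in Y,\,m\ge0}$ is Hilbert–Schmidt. The trace class operator $\mathbf{SS}^T=\mathbf D^{1/2}\mathbf C\mathbf D^{1/2}$ has the same principal minors as $\mathbf{DC}$. So (5) is its Fredholm determinant. Since $\det(1+\mathbf{SS}^T)=\det(1+\mathbf S^T\mathbf S)$,
$$\det(1+\mathbf{DC})=\det\Big(\delta_{mn}+\sum_yD_y\,y^{m+n}\Big)_{m,n\ge0}.$$
Together with (b), this proves the identity in (c) for $|z|<|p|^{-1}$.

To continue $h_m$, consider a tail $y=y_0q^k$, $k\ge0$, of one of the four progressions, with $y_0$ small. By (16), on this tail $A_y\nu_y=G(y)$, where
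$$G(y)=\text{const}\cdot\frac{y(y-w)}{1-wy}\prod_{i\ge0}\hat U(q^iy)^{-1}.$$
The function $G$ is holomorphic near $0$ and $G(0)=0$. Write $G(y)=\sum_{s=1}^{L-1}G_sy^s+O(y^L)$. The contribution of $G_sy^s$ to $h_m$ is a geometric series with sum
$$\frac{G_s\,y_0^{m+s}\,z^{j(y_0)}}{1-q^{m+s}z^2},$$
which is holomorphic on $\Omega$. The contribution of the remainder converges for $|z|<|p|^{-m-L}$. Since $L$ is arbitrary, $h_m$ continues to $\Omega$.

Given $R>0$, choose $m_0$ with $R<|p|^{-m_0-1}$. For $m\ge m_0$, the series defining $h_m$ converges absolutely on $|z|\le R$. It is $O(|p|^{m-m_0})$ there, because $|y|\le|p|$.

So $\sum_{m,n}|h_{m+n}|$ converges locally uniformly on $\Omega$. The Hankel matrix is thus a holomorphic function of $z\in\Omega$ with values in the trace class, and its Fredholm determinant is holomorphic. The identity theorem gives (c). ∎

## 5. Proof of Theorem 2

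The converse direction rests on the following lemma.

**Lemma 8.** Let $w\in\Omega\setminus\{0\}$. All poles of $\Phi(\cdot,w)$ are simple. If $\eta\in\{\pm1,\pm p\}$ and the class $\eta q^{\mathbb Z}$ contains none of $a,b,c,d$, then $\Phi(\cdot,w)$ has infinitely many poles in that class.

*Proof.* By Lemma 6, every pole lies in one of the four classes. Fix $\eta\in\{\pm1,\pm p\}$. For $m\in\mathbb Z$ put $z_m=q^{-m}\eta t$, and work with germs of meromorphic functions at $t=1$. Define
$$f_{2m}=w^{-m}\Phi(z_m,w),\qquad f_{2m+1}=f_{2m+2}-\kappa(1/z_m)f_{2m}.$$
Let $\mu=w+w^{-1}-\hat a-\hat a^{-1}$. Since $U(z_m)=\kappa(z_m)\kappa(1/z_{m-1})$, equation (1) at $z_m$ becomes
$$f_{2m+1}=\kappa(z_m)f_{2m-1}+\mu f_{2m}.$$
Hence the vectors $F_k=(f_{k-1},f_k)^T$ satisfy
$$F_{k+1}=M_kF_k,\qquad M_k=\begin{pmatrix}0&1\\ \alpha_k&\beta_k\end{pmatrix},$$
where
$$\alpha_{2m}=\kappa(z_m),\qquad \beta_{2m}=\mu,\qquad \alpha_{2m+1}=\kappa(1/z_m),\qquad \beta_{2m+1}=1.$$

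The denominator of $\kappa$ has simple zeros at $\pm1$ and $\pm1/p$. So every $\alpha_k$ is regular at $t=1$, except for two consecutive ones $\alpha_l,\alpha_{l+1}$, which have at most simple poles. Here $l=0$ if $\eta=\pm1$, and $l=1$ if $\eta=\pm p$. The product
$$M_{l+1}M_l=\begin{pmatrix}\alpha_l&\beta_l\\ \alpha_l\beta_{l+1}&\alpha_{l+1}+\beta_l\beta_{l+1}\end{pmatrix}$$
has at most a simple pole, and its determinant is $\alpha_l\alpha_{l+1}$.

For $k\ll0$, the vector $F_k$ is regular and nonzero at $t=1$, because $\Phi(0,w)=1$. It follows that $F_k$ is regular for $k\le l$ and has at most a simple pole for $k\ge l+2$. These vectors contain every $f_k$. This proves the first assertion.

Now suppose that $\eta q^{\mathbb Z}$ contains no parameter. The class is closed under inversion, so the numerator of $\kappa$ has no zero on it. Thus $M_k$ is invertible at $t=1$ for $k\ne l,l+1$. Also $\alpha_l$ and $\alpha_{l+1}$ both have poles of order exactly one. So $(t-1)M_{l+1}M_l$ is regular and invertible at $t=1$.

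Therefore $F_k$ has a pole for every $k\ge l+2$. If $m\ge1$ and $\Phi(\cdot,w)$ were regular at both $q^{-m}\eta$ and $q^{-m-1}\eta$, then $F_{2m+1}$ would be regular. So for every $m\geq1$, at least one of these two points is a pole. ∎

We now prove the theorem.

**1 ⇒ 2.** The four classes form the 2-torsion subgroup $E$ of $\mathbb C^*/q^{\mathbb Z}$. Condition 1 says that $a,b,c,d$ represent its four elements. Then $abcd\in q^{\mathbb Z}$, so $\hat a$ also represents an element of $E$. Modulo $q^{\mathbb Z}$,
$$(\hat a,\hat b,\hat c,\hat d)\equiv(a/\hat a)\cdot(a,b,c,d).$$
Hence the dual parameters also represent the four elements of $E$.

Let $y=\sigma p^{\,j}$ with $\sigma=\pm1$, and let $\hat e=\hat\sigma_ep^{1+n_e}$. Then
$$(\hat e/y;q)_j=\prod_{k=0}^{j-1}\big(1-\sigma\hat\sigma_e\,p^{\,n_e+1-j+2k}\big).$$
This vanishes exactly when $\hat e$ is in the class of $y$ and $j>|n_e|$. Exactly one dual parameter lies in the class of $y$. So (4) gives (8), and condition 2 follows.

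To prove (9), fix a sign $\sigma$ and an integer $k$. Exactly one parameter $e=\sigma p^{1+m}$ has this sign and satisfies $m\equiv k \pmod 2$. Write $s_+=\max(s,0)$. The exponent of $1-\sigma p^{1+k}z$ in (6) is
$$\tfrac12(k-m)_++\tfrac12(k+m)_+-k_+=\tfrac12(|m|-|k|)_+ .$$
This is (9).

**2 ⇒ 3.** Both determinants in (7) are finite.

**3 ⇒ 4.** For generic $w$, the function $w^x\Phi(q^x,w)$ is a rational function of $w^x$ and $q^x$. It is therefore differentially algebraic.

**4 ⇒ 5.** We use [ADH, Theorem 1.2, Case Q]:

> Let $q\in\mathbb C^*$ not be a root of unity, and let $K=\bigcup_{k\ge1}\mathbb C(z^{1/k})$. Suppose a Puiseux series $f$ satisfies a nontrivial homogeneous linear $q$-difference equation with coefficients in $K$. Then either $f\in K$, or $f$ and its iterated derivatives under $z\,d/dz$ are algebraically independent over $K$.

Differentially algebraic functions form a field, and this field contains $w^x$. So condition 4 implies that $\Phi(q^x,w)$ is differentially algebraic. This notion is the same over $\mathbb C(x)$ as over $\mathbb C$.

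Since $d/dx=(\log q)\,z\,d/dz$, the quoted theorem applied to (1) gives $\Phi(\cdot,w)\in K$. A power series in $z$ that lies in $K$ is rational, so it has finitely many poles.

**5 ⇒ 1.** By Lemma 8, each of the four disjoint classes contains a parameter. There are four parameters, so each class contains exactly one. ∎

## 6. Proof of Theorem 3

Fix $w\in\Omega\setminus\{0\}$ and write $\Phi(z)=\Phi(z,w)$. The following Casoratian evaluation is closely related to the known connection formulas (see [S]). We give a direct proof.

**Lemma 9.** For all parameters,
$$\Phi(z)\Phi\!\left(\frac1{qz}\right)-w^2U(z)\Phi(qz)\Phi\!\left(\frac1z\right)=T(w),\qquad T(w):=\frac{\prod_{\hat e}(\hat ew,\,qw/\hat e;q)_\infty}{(qw^2;q)_\infty^2}. \tag{17}$$

*Proof.* Call the left side $W(z)$. Since $U(1/(qz))=U(z)$, we have $W(1/(qz))=W(z)$.

Multiply (1) at $z$ by $\Phi(1/z)$, multiply (1) at $1/z$ by $\Phi(z)$, and subtract. Since $V(z)=V(1/z)$, this gives $W(1/z)=W(z)$. The two symmetries together give $W(qz)=W(z)$.

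The poles of $W$ lie in $\pm p^{\mathbb Z}$, so by periodicity it suffices to examine $\pm1$ and $\pm p$.

- At $z=\pm1$, only the factors $\Phi(1/(qz))$ and $U(z)$ can be singular.
- At $z=\pm p$, only the factors $\Phi(1/(qz))$ and $\Phi(1/z)$ can be singular.

By Lemma 8, $W$ has at most a simple pole at each of these points. But $W$ is invariant under the involution $z\mapsto1/z$, which fixes $\pm1$, and under $z\mapsto q/z$, which fixes $\pm p$. This excludes simple poles.

So $W$ is holomorphic on the compact torus $\mathbb C^*/q^{\mathbb Z}$, and is constant. If $a\notin\pm p^{\mathbb Z}$, evaluate it at $z=a/q$, where $U$ vanishes. By (15),
$$W=\Phi(a/q)\Phi(1/a)=T(w).$$
The remaining parameters follow by continuity (Lemma 6) at a fixed $z\notin\pm p^{\mathbb Z}$. ∎

Put $r(z)=\Phi(qz)/\Phi(z)$. Since $\Phi(0)=1$, we have $\Phi(z)=\prod_{n\ge0}r(q^nz)^{-1}$. So $\Phi$ is a $q$-product if and only if $r$ is rational. Equation (17) reads
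$$T(w)=\Phi(z)\,\Phi\!\left(\frac1{qz}\right)\left[1-w^2U(z)\,r(z)\,r\!\left(\frac1{qz}\right)\right]. \tag{18}$$
The functions $\Phi(1/(qz))$ and $r(1/(qz))$ are holomorphic and equal to $1$ at $z=\infty$. The exceptional values of $w$ in Theorem 3 are exactly the zeros of $T$ in $\Omega$.

If condition 1 holds, then $\Phi$ is rational by (7) and (8), and so is $r$.

If $T(w)=0$, the bracket in (18) vanishes identically. This shows that $r$ is meromorphic at $\infty$. It is also meromorphic on $\mathbb C$, so it is rational.

Conversely, suppose that $r$ is rational and $T(w)\ne0$. Then the bracket in (18) is a nonzero rational function. So (18) shows that $\Phi$ is meromorphic at $\infty$, and hence rational. By Lemma 8, condition 1 holds. ∎
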